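\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Polytopality and Rationality\\ of the $E_t$-Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The $E_t$-construction of Paffenholz and Ziegler turns a $d$-polytope $P$ into a cellular sphere $E_t(P)$. We characterize the polytopality of $E_1(P)$ for $4$-simplicial $P$ of dimension $d\ge5$: every realization is polar to a vertex truncation of a realization of~$P$.

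This leads to solutions of two problems of Paffenholz and Ziegler. First, for all $d\ge6$ and $1\le t\le d-2$ there are infinitely many $d$-polytopes $P$ for which $E_t(P)$ is not polytopal. Second, polytopal spheres $E_1(P)$ are as unrestricted as oriented matroids in the fields that their coordinates require. In particular, some of them have no rational realization.
\end{abstract}

\section*{Introduction}

Paffenholz and Ziegler \cite{PZ} associate with every Eulerian lattice $L$ of length $d+1$ further Eulerian lattices $E_t(L)$ of the same length; the nontrivial range is $1\le t\le d-2$. If $L$ is the face lattice of a polytope $P$, the result is the face lattice of a strongly regular sphere $E_t(P)$. The use of the construction for polytope theory depends on whether this sphere is polytopal. Several sufficient conditions are known. They rest on tangency to a sphere \cite{EKZ,PZ}, on vertex truncation \cite{PZ}, and on products \cite{Paf}.

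The first two problems in \cite[Sect.~5]{PZ} concern the limits of the construction. They ask for a polytope $P$ such that $E_t(P)$ is not polytopal, and for an $E_t(P)$ without rational realization. We answer both by means of a necessary and sufficient condition for $t=1$.
\begin{enumerate}
\item Let $L$ be a $4$-simplicial Eulerian lattice of length at least $6$. Then $E_1(L)$ is polytopal if and only if $L$ is the face lattice of a truncatable polytope. This holds over every subfield of $\R$ (Section~\ref{sec:recover}).
\item Let $1\le t\le d-4$ and $n>2\cdot3^{2d+1}$, and let $C(n,d)$ be the cyclic $d$-polytope with $n$ vertices. Then $E_t(C(n,d))$ is not polytopal. With duality this covers all nontrivial $t$ in all dimensions $d\ge6$ (Section~\ref{sec:nonpoly}).
\item For every loopless realizable oriented matroid $M$ there is a polytope $P$ such that $E_1(P)$ and $M$ are realizable over exactly the same subfields of $\R$ (Section~\ref{sec:fields}). This gives an $E_1(P)$ that is polytopal but not rational (Section~\ref{sec:cor}).
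\end{enumerate}

If $P$ is a simplex, then $E_1(P)$ is dual to a hypersimplex. Realizations of hypersimplices were described by matrices with vanishing principal minors by Grande, Padrol and Sanyal \cite{GPS}, and our Lemma~\ref{lem:local} is a case of their description. The first result glues these local descriptions together. The second one is related to the theorem of Chen and Padrol \cite{CP} that neighborly polytopes with many vertices have no edge-tangent realization. Since no sphere is available in our setting, we count the components of a real algebraic set instead. The third result combines Lawrence's construction \cite[Sect.~6.6]{Zie} with an explicit truncation. For a related construction, the antiprism, a non-polytopal example is due to Dobbins \cite{Dob}.

Our methods do not reach dimension $4$, or the case $t=d-3$ for simplicial~$P$. In particular they do not bear on the larger question behind the construction, whether the fatness of $4$-polytopes is bounded \cite{EKZ}. The third problem of \cite{PZ} is not addressed either.

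\section{Lattices and truncations}\label{sec:prelim}

Let $L$ be an Eulerian lattice of length $d+1$, $d\ge3$, with rank function $r$. Its elements of rank $j+1$ are called \emph{$j$-faces}, and we speak of vertices, edges and facets as for polytopes. The lattice is \emph{$k$-simplicial} if $[\hat0,z]$ is boolean for every $k$-face $z$. Every element of $L$ is the join of the vertices below it and the meet of the facets above it \cite[Sect.~1]{PZ}.

\begin{definition}[{\cite[Def.~1.2]{PZ}}]
The elements of $E_t(L)$ are the empty set, the singletons $\{y\}$ for $t$-faces $y$, and the intervals $[x,z]$ with $x<y<z$ for some $t$-face $y$. They are ordered by reversed inclusion.
\end{definition}

We use three facts from \cite[Ex.~1.3 and proof of Thm.~1.4]{PZ}.
\begin{itemize}
\item[(E1)] $E_t(L)\cong E_{d-1-t}(L^{op})$.
\item[(E2)] The interval of $E_t(L)$ above $[x,z]$ is isomorphic to $E_{t-r(x)}([x,z])$.
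\item[(E3)] The interval of $E_t(L)$ below $[x,z]$ is isomorphic to $[\hat0,x]\times[z,\hat1]^{op}$.
\end{itemize}

It is convenient to work with cones. A \emph{realization} of a lattice of length $d+1$ over a subfield $K\subseteq\R$ is a pointed cone in $\R^{d+1}$ that is generated by vectors in $K^{d+1}$ and has this face lattice. Such a cone exists if and only if the lattice belongs to a polytope with vertices in $K^d$. Realizability over $K$ passes to the opposite lattice and to intervals.

Let $D$ be a realization of $E_1(L)^{op}$. Its extreme rays are spanned by vectors $u_e$, one for each edge $e$ of $L$. Its other nonzero faces come in two families, both indexed by the $j$-faces $z$ of $L$ with $2\le j\le d$:
\begin{itemize}
\item the cone $D_z$ generated by the $u_e$ with $e\le z$, of linear dimension $j+1$;
\item for each vertex $v<z$, the cone $D_{v,z}$ generated by the $u_e$ with $v<e\le z$, of linear dimension $j$. Its face lattice is $[v,z]$.
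\end{itemize}
The facets of $D$ are the $D_F$ for the facets $F$ of $L$, and the $D_{v,\hat1}$ for the vertices~$v$.

\begin{definition}
A \emph{reciprocal system} in $\R^m$ for a graph assigns to every vertex $v$ a vector $p_v\in\R^m$ and a linear functional $f_v$ on $\R^m$ such that $f_v(p_v)=-1$, and
\[
f_v(p_w)>0,\qquad f_v(p_w)\,f_w(p_v)=1\qquad\text{for every edge }vw.
\]
\end{definition}

A polytope is \emph{truncatable} \cite[Def.~3.2]{PZ} if its vertices can be cut off, each by a hyperplane that strictly separates it from all other vertices, so that exactly one relative interior point of each edge remains. The resulting polytope then has face lattice $E_1(P)^{op}$ \cite[Prop.~3.3]{PZ}.

\begin{proposition}\label{prop:trunc}
Let $C$ be a realization of a $d$-polytope $P$, $d\ge3$, with extreme rays spanned by vectors $p_v$. If $(p_v,f_v)$ is a reciprocal system for the graph of $P$, then a bounded cross section of $C$ is truncatable, and
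$C\cap\bigcap_v\{f_v\ge0\}$ realizes $E_1(P)^{op}$.
\end{proposition}

\begin{proof}
Replacing $(p_v,f_v)$ by $(\lambda_vp_v,f_v/\lambda_v)$ with $\lambda_v>0$ preserves the conditions. So we may assume that the $p_v$ are the vertices of the cross section. The vertices of a polytope that lie in a closed half-space induce a connected graph. Since $f_v$ is negative at $p_v$ and positive at all its neighbors, it is therefore positive at all other vertices.

A point $\alpha p_v+\beta p_w$ of an edge survives if and only if $\alpha\le\beta f_v(p_w)$ and $\beta\le\alpha f_w(p_v)$. By reciprocity this means $\alpha=\beta f_v(p_w)$, which describes one relative interior point.
\end{proof}

\section{Recovering the polytope}\label{sec:recover}

The vertices of $L$ do not appear as rays of a realization of $E_1(L)^{op}$. We show that they can be reconstructed if the $4$-faces of $L$ are simplices.

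\begin{theorem}\label{thm:recover}
Let $L$ be a $4$-simplicial Eulerian lattice of length $d+1$, $d\ge5$, and let $D$ be a realization of $E_1(L)^{op}$ over $K$. Then there is a reciprocal system $(p_v,f_v)$ in $\R^{d+1}$ for the graph of $L$, defined over $K$, such that the $p_v$ generate a realization $C$ of $L$ and
\[
D=C\cap\bigcap_v\{f_v\ge0\}.
\]
Consequently, $E_1(L)$ is polytopal if and only if $L$ is the face lattice of a truncatable polytope.
\end{theorem}

We start with a single simplex. Let $\sigma$ be a $3$-face or a $4$-face of $L$, identified with its vertex set, and let $W_\sigma$ be the linear span of $D_\sigma$. Thus $\dim W_\sigma=|\sigma|$. For $v\in\sigma$ the cone $D_{\sigma\setminus v}$ is a facet of $D_\sigma$. Choose a functional $x^\sigma_v$ on $W_\sigma$, defined over $K$, that is nonnegative on $D_\sigma$ and defines this facet. For the edges $e$ of $\sigma$ we then have
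\begin{equation}\label{eq:support}
x_v^\sigma(u_e)>0\ \text{ if }v\in e,\qquad x_v^\sigma(u_e)=0\ \text{ if }v\notin e.
\end{equation}

\begin{lemma}[cf.\ \cite{GPS}]\label{lem:local}
The $x^\sigma_v$, $v\in\sigma$, form a basis of $W_\sigma^*$. Let $(p_v^\sigma)$ be the dual basis. Then $u_{vw}$ is a combination of $p_v^\sigma$ and $p_w^\sigma$ with two positive coefficients, for all $v\ne w$ in~$\sigma$.
\end{lemma}

\begin{proof}
Suppose that $\sum_vc_vx_v^\sigma=0$. Evaluating at $u_{vw}$ shows that $c_v$ and $c_w$ are both zero or have opposite signs. This holds for all pairs, and $|\sigma|\ge3$, so all $c_v$ vanish. The second claim restates \eqref{eq:support}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recover}]
(1) \emph{The vectors $p_v$.} Let $\tau=\sigma\setminus w$ be a $3$-face of a $4$-face $\sigma$. Then $W_\tau$ is the kernel of $x_w^\sigma$, so it has the basis $(p_v^\sigma)_{v\in\tau}$. For $v\in\tau$, the restriction of $x_v^\sigma$ to $W_\tau$ defines the facet $D_{\tau\setminus v}$ of $D_\tau$, by \eqref{eq:support}. So it is a positive multiple of $x_v^\tau$. Hence $p_v^\tau$ is a positive multiple of $p_v^\sigma$.

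The interval $[v,\hat1]$ is the face lattice of the cone $D_{v,\hat1}$, so its flag graph is connected. Thus any two $3$-faces at $v$ are joined by a sequence of $3$-faces at $v$ in which consecutive members lie in a common $4$-face. It follows that the ray spanned by $p_v^\tau$ does not depend on $\tau$. Fix a generator $p_v\in K^{d+1}$ of this ray. Every edge lies in a $3$-face, so
\begin{equation}\label{eq:edge}
u_{vw}=\alpha_{vw}p_v+\alpha_{wv}p_w\qquad\text{with }\alpha_{vw},\alpha_{wv}>0 .
\end{equation}

(2) \emph{The functionals $f_v$.} Let $f_v$ be a functional over $K$ that is nonnegative on $D$ and defines the facet $D_{v,\hat1}$. For every neighbor $w$ of $v$, equation \eqref{eq:edge} gives
\[
f_v(p_w)=-\frac{\alpha_{vw}}{\alpha_{wv}}\,f_v(p_v).
\]
Take a triangle $vww'$. If $f_v(p_v)\ge0$, then $f_v(p_w)\le0$ and $f_v(p_{w'})\le0$. This gives $f_v(u_{ww'})\le0$, although $u_{ww'}\notin D_{v,\hat1}$. So $f_v(p_v)<0$, and we scale $f_v$ to make this value $-1$. Then $f_v(p_w)=\alpha_{vw}/\alpha_{wv}$, and $(p_v,f_v)$ is a reciprocal system.

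(3) \emph{The facets of $L$.} For a facet $F$ of $L$ let $h_F$ be nonnegative on $D$ and define the facet $D_F$. If $v<F$, then $F$ has a $3$-face $\tau$ at $v$. As $p_v\in W_\tau$, we get $h_F(p_v)=0$.

Now let $G$ be a facet of $L$ that does not contain $v$. We claim that $h_G(p_v)>0$. Choose an edge $e$ of $G$ such that $u_e$ is not a multiple of $p_v$, and put
\[
y=u_e+f_v(u_e)\,p_v\ne0 .
\]
Then $f_v(y)=0$, and $h_F(y)=h_F(u_e)\ge0$ for all facets $F>v$. These functionals $h_F$ define all the facets $D_{v,F}$ of $D_{v,\hat1}$, so $y\in D_{v,\hat1}$. No edge at $v$ lies in $G$, so $h_G$ is positive on $D_{v,\hat1}\setminus\{0\}$. Therefore
\[
0<h_G(y)=f_v(u_e)\,h_G(p_v),
\]
and the claim follows from $f_v(u_e)>0$.

(4) \emph{The cone $C$.} Let $C$ be generated by the $p_v$. It is pointed, since $\sum_Fh_F$ is positive on every $p_v$. For $z\in L$, the functionals $h_F$ with $F\ge z$ cut out a face $C_z$ of $C$. By (3), this face contains $p_v$ if and only if $v\le z$. So $z\mapsto C_z$ is an order embedding of $L$ into the face lattice of $C$.

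The latter has length at most $d+1$, so flags are mapped to flags. In both lattices the intervals of length $2$ have exactly two middle elements. Hence the set of image flags is closed under the exchange of one face. The flag graph of $C$ is connected, so the embedding is onto. Thus $C$ realizes $L$, and its facets are defined by the $h_F$. The facets of $D$ are defined by the $h_F$ and the $f_v$, which gives the formula for $D$.

The last assertion follows with Proposition~\ref{prop:trunc} and \cite[Prop.~3.3]{PZ}.
\end{proof}

\begin{remark}
For a simplicial $4$-polytope the rays $p_v^\tau$ are still defined. However, there are no $4$-simplices to force them to agree for different $\tau$. This is where the proof needs $d\ge5$.
\end{remark}

\section{Non-polytopal spheres}\label{sec:nonpoly}

By Theorem~\ref{thm:recover} it suffices to find polytopes whose graphs have no reciprocal system in $\R^{d+1}$. We use Milnor's theorem \cite[Thm.~2]{Mil}: If a subset of $\R^N$ is defined by polynomial equations of degree at most $k$, then the sum of its Betti numbers is at most $k(2k-1)^{N-1}$. The bound does not depend on the number of equations.

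\begin{lemma}\label{lem:clique}
If the complete graph on $n$ vertices has a reciprocal system in $\R^m$, then $n\le2\cdot3^{2m-1}$.
\end{lemma}

\begin{proof}
Given such a system $(p_v,f_v)$, consider
\[
X=\bigl\{(x,g)\in\R^m\times(\R^m)^*:\ f_v(x)\,g(p_v)=1\ \text{ for all }v\bigr\}.
\]
This set is defined by quadratic equations in $2m$ variables, so it has at most $2\cdot3^{2m-1}$ connected components.

Every point $\xi_w=(p_w,f_w)$ lies in $X$. Indeed, the equations for $v\ne w$ express reciprocity, and the equation for $v=w$ reads $(-1)(-1)=1$. The function $(x,g)\mapsto f_v(x)$ has no zero on $X$, so its sign is constant on each component. It is negative at $\xi_v$ and positive at $\xi_w$ for all $w\ne v$. Hence the $n$ points $\xi_v$ lie in distinct components.
\end{proof}

\begin{theorem}\label{thm:nonpoly}
\leavevmode
\begin{itemize}
\item[\rm(1)] Let $P$ be a $4$-simplicial $d$-polytope, $d\ge5$, with more than $2\cdot3^{2d+1}$ pairwise adjacent vertices. Then $E_1(P)$ is not polytopal.
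\item[\rm(2)] Let $n>2\cdot3^{2d+1}$. Then $E_t(C(n,d))$ is not polytopal for $1\le t\le d-4$, and $E_t(C(n,d)^*)$ is not polytopal for $3\le t\le d-2$.
\end{itemize}
\end{theorem}

\begin{proof}
(1): A realization would give a reciprocal system in $\R^{d+1}$ for the graph of $P$, by Theorem~\ref{thm:recover}. Its restriction to the clique contradicts Lemma~\ref{lem:clique}.

(2): Let $1\le t\le d-4$, and let $x$ be the face of $C(n,d)$ spanned by the first $t-1$ vertices. By Gale's evenness condition, $[x,\hat1]$ is the face lattice of $C(n',d')$ with $n'=n-t+1$ and $d'=d-t+1\ge5$. This polytope is simplicial, its graph is complete, and $n'>2\cdot3^{2d'+1}$. So $E_1(C(n',d'))$ is not polytopal by (1). By (E2) it is an interval of $E_t(C(n,d))$. The claim on the dual polytope follows from (E1).
\end{proof}

\section{Non-rational polytopes}\label{sec:fields}

Reciprocal systems for complete graphs do exist if the dimension is large compared with the number of vertices. We now write down one matrix that truncates a whole class of polytopes at once.

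Let $g=(g_1,\dots,g_n)$ be vectors that span $\R^c$. Let $V$ be the disjoint union of sets $V_1,\dots,V_n$, where each $V_i$ is split into $V_i^+$ with seven elements and $V_i^-$ with three elements. In $\R^V$, with standard basis $(e_v)$, put
\[
z_i=\frac17\sum_{v\in V_i^+}e_v-\frac13\sum_{v\in V_i^-}e_v,
\qquad
Z(g)=\Bigl\{\sum_{i=1}^n\langle\eta,g_i\rangle z_i:\ \eta\in\R^c\Bigr\}.
\]
Let $p_v$ be the image of $e_v$ in $\R^V/Z(g)$. The sum of the coordinates vanishes on every $z_i$, so the $p_v$ lie in an affine hyperplane that misses the origin. Their convex hull $P(g)$ is a polytope of dimension $10n-c-1$.

\begin{proposition}\label{prop:matrix}
All the $p_v$ are vertices of $P(g)$, and $P(g)$ is truncatable. If all $g_i$ lie in $K^c$, then $E_1(P(g))$ is realizable over $K$.
\end{proposition}

\begin{proof}
Define a $V\times V$ matrix $A$ as follows. Its entries between different sets $V_i,V_j$ are equal to $1$. Its block on $V_i=V_i^+\cup V_i^-$ is
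\[
\begin{pmatrix}J-2I&\frac57J\\[1mm] \frac75J&B\end{pmatrix},
\qquad
B=\begin{pmatrix}-1&5&\frac15\\ \frac15&-1&5\\ 5&\frac15&-1\end{pmatrix},
\]
where $J$ denotes all-ones matrices. Then $A_{vv}=-1$, while $A_{vw}>0$ and $A_{vw}A_{wv}=1$ for $v\ne w$. Moreover,
\[
(Az_i)_v=\begin{cases}
1-1&\text{for }v\notin V_i,\\
\frac17(6-1)-\frac57&\text{for }v\in V_i^+,\\
\frac75-\frac13\bigl(-1+5+\frac15\bigr)&\text{for }v\in V_i^-,
\end{cases}
\]
which is zero in each case. So the rows of $A$ define functionals $f_v$ on $\R^V/Z(g)$, and $(p_v,f_v)$ is a reciprocal system for the complete graph on $V$. The functional $f_v$ separates $p_v$ from all other points, so $p_v$ is a vertex. All data are defined over $K$, and Proposition~\ref{prop:trunc} applies.
\end{proof}

\begin{theorem}\label{thm:fields}
Suppose that all $g_i$ are nonzero, and let $M$ be their oriented matroid. For every subfield $K\subseteq\R$, the lattice $E_1(P(g))$ is realizable over $K$ if and only if $M$ is.
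\end{theorem}

\begin{proof}
We recall Gale duality. Suppose that the images of the $e_v$ in a quotient $\R^V/Z$ span the extreme rays of a pointed cone. Let $\gamma_v\in Z^*$ be the restriction of the $v$-th coordinate to $Z$. The functionals that are nonnegative on the cone correspond to the relations $\sum_vh_v\gamma_v=0$ with all $h_v\ge0$. Hence the complements of the facets are the minimal supports of the nonzero relations of this kind.

For $P(g)$ we have $\gamma_v=g_i/7$ on $V_i^+$ and $\gamma_v=-g_i/3$ on $V_i^-$. So the complements of its facets are the following sets:
\begin{itemize}
\item[(a)] the pairs $\{v,w\}$ with $v\in V_i^+$ and $w\in V_i^-$;
\item[(b)] for each signed circuit $(X^+,X^-)$ of $M$, the sets that consist of one element of $V_i^+$ for each $i\in X^+$ and one element of $V_i^-$ for each $i\in X^-$.
\end{itemize}
In particular the combinatorial type of $P(g)$ depends only on $M$. If $M$ is realizable over $K$, then so is $E_1(P(g))$, by Proposition~\ref{prop:matrix}.

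Conversely, let $E_1(P(g))$ be realizable over $K$. Every nonzero vector in $Z(g)$ has at least ten nonzero coordinates, so any nine vertices of $P(g)$ are affinely independent. Thus $P(g)$ is $4$-simplicial, and its dimension is at least $8$. By Theorem~\ref{thm:recover} it has a realization over $K$. Let $\gamma'_v\in K^c$ be the Gale vectors of this realization. Their minimal nonnegative relations again have the supports (a) and (b).

The rest is Lawrence's argument. By (a) there are nonzero vectors $g'_i\in K^c$ such that $\gamma'_v$ is a positive multiple of $g'_i$ for $v\in V_i^+$ and a negative multiple for $v\in V_i^-$. The signed circuits of $(g'_i)$ therefore correspond to the minimal supports that meet each $V_i$ at most once. These are the sets in (b). So $(g'_i)$ realizes $M$ over~$K$.
\end{proof}

\section{Some corollaries}\label{sec:cor}

The first two corollaries answer Problems 1 and 2 of \cite{PZ}.

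\begin{corollary}
Let $d\ge6$ and $1\le t\le d-2$, or let $d=5$ and $t\in\{1,3\}$. Then there are infinitely many simplicial or simple $d$-polytopes $P$ for which the sphere $E_t(P)$ is not polytopal.
\end{corollary}

\begin{proof}
Every such $t$ satisfies $t\le d-4$ or $t\ge3$, so Theorem~\ref{thm:nonpoly}(2) applies.
\end{proof}

\begin{corollary}
There is an $86$-polytope $P$ with $90$ vertices such that $E_1(P)$ is realizable over $\Q(\sqrt5)$ but not over $\Q$. More generally, for every proper subfield $K$ of the real algebraic numbers there is a polytope $P$ such that $E_1(P)$ is polytopal but not realizable over~$K$.
\end{corollary}

\begin{proof}
Perles' configuration of nine points in the plane is realizable over $\Q(\sqrt5)$ but not over $\Q$ \cite[Sect.~5.5]{Gru}. Apply Theorem~\ref{thm:fields} with $n=9$ and $c=3$. For every $K$ as above, Mn\"ev's universality theorem provides a realizable oriented matroid of rank $3$ with no realization over $K$; see \cite{Mnev} and \cite[Sect.~8.6]{OM}.
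\end{proof}

Finally, the obstruction of Section~\ref{sec:nonpoly} does not exclude any combinatorial type of face.

\begin{corollary}
Every polytope $Q$ is combinatorially equivalent to a face of a polytope of the form $E_1(P)$.
\end{corollary}

\begin{proof}
Let $g$ be a Gale transform of $Q^*$ and let $P=P(g)$. Then $E_1(P)$ is polytopal by Proposition~\ref{prop:matrix}. Delete one element of each $V_i^+$ from $V$. The $g_i$ have a relation with all coefficients positive, so the remaining vertices form a proper face $z$ of $P$, of dimension at least $8$. The faces above $z$ correspond to the supports of the nonnegative relations among the $g_i$. Hence $[z,\hat1]$ is the face lattice of $Q^*$. By (E3), the face $[\hat0,z]$ of $E_1(P)$ has the face lattice of~$Q$.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item Decide whether $E_t(P)$ is always polytopal for $d=4$, and for $(d,t)=(5,2)$.
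\item Is there a simplicial $d$-polytope $P$ for which the $(d-2)$-simplicial $2$-simple sphere $E_{d-3}(P)$ is not polytopal, or is polytopal but not rational?
\item Determine the largest complete graph with a reciprocal system in $\R^m$. The upper bound of Lemma~\ref{lem:clique} is exponential, while the proof of Proposition~\ref{prop:matrix} gives $10\lfloor m/9\rfloor$ vertices.
\end{enumerate}

\begin{small}
\begin{thebibliography}{99}

\bibitem{OM} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{CP} H.~Chen and A.~Padrol, Scribability problems for polytopes, \emph{European J. Combin.} 64 (2017), 1--26.

\bibitem{Dob} M.~G.~Dobbins, Antiprismlessness, or: reducing combinatorial equivalence to projective equivalence in realizability problems for polytopes, \emph{Discrete Comput. Geom.} 57 (2017), 966--984.

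\bibitem{EKZ} D.~Eppstein, G.~Kuperberg and G.~M.~Ziegler, Fat $4$-polytopes and fatter $3$-spheres, in: \emph{Discrete Geometry}, Marcel Dekker, 2003, 239--265.

\bibitem{GPS} F.~Grande, A.~Padrol and R.~Sanyal, Extension complexity and realization spaces of hypersimplices, \emph{Discrete Comput. Geom.} 59 (2018), 621--642.

\bibitem{Gru} B.~Gr\"unbaum, \emph{Convex Polytopes}, 2nd ed., Springer, 2003.

\bibitem{Mil} J.~Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer. Math. Soc.} 15 (1964), 275--280.

\bibitem{Mnev} N.~E.~Mn\"ev, The universality theorems on the classification problem of configuration varieties and convex polytopes varieties, in: \emph{Topology and Geometry -- Rohlin Seminar}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{Paf} A.~Paffenholz, New polytopes from products, \emph{J. Combin. Theory Ser. A} 113 (2006), 1396--1418.

\bibitem{PZ} A.~Paffenholz and G.~M.~Ziegler, The $E_t$-construction for lattices, spheres and polytopes, \emph{Discrete Comput. Geom.} 32 (2004), 601--621; arXiv:math/0304492.

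\bibitem{Zie} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}
\end{small}

\end{document}
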